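\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{Sturm's Upper Bound Fails on Smooth Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed surface carries a smooth metric for which, along a sequence $\lambda\to\infty$, there are nonzero linear combinations $f$ of Laplacian eigenfunctions with eigenvalues at most $\lambda$ such that
$$\mathcal H^1(\{f=0\})\geq \sqrt{\lambda}\,(\log\lambda)^{1/500}.$$
The eigenvalues can all be taken to be $(1-o(1))\lambda$. The upper bound $C\sqrt\lambda$ holds for linear combinations in one dimension (Sturm), for linear combinations on real-analytic manifolds, and for single eigenfunctions on smooth surfaces. On surfaces, the weak form of Sturm's upper bound is therefore true while the strong form is false. The proof uses exponentially small periodic perturbations of the metric to turn parallel nodal lines into a longer grid, and repeats this on many scales.
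\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.}
Let $\phi_1,\phi_2,\dots$ be the eigenfunctions of a regular Sturm-Liouville problem. The textbook form of Sturm's theorem says that $\phi_n$ has $n-1$ interior roots. Sturm \cite{sturm} proved more (see B\'erard \& Helffer \cite{bh}).

\begin{quote}
\textbf{Sturm Oscillation Theorem.} The number of interior roots of a nonzero linear combination of $\phi_m,\dots,\phi_n$ lies between $m-1$ and $n-1$.
\end{quote}

Steinerberger \cite{stein} made the lower bound quantitative and asked for a better understanding of this theory in higher dimensions. We study the upper bound. Since $n\sim\sqrt{\lambda_n}$, it has two natural analogues on a closed manifold of dimension $d$, where $-\Delta\phi_k=\lambda_k\phi_k$ and $\mathcal H^{d-1}$ denotes Hausdorff measure.

\begin{quote}
\textbf{Weak upper bound.} $\mathcal H^{d-1}(\{\phi_k=0\})\le C\sqrt{\lambda_k}$.

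\noindent\textbf{Strong upper bound.} $\mathcal H^{d-1}(\{f=0\})\le C\sqrt\lambda$ whenever $0\ne f=\sum_{\lambda_k\le\lambda}a_k\phi_k$.
\end{quote}

The weak bound is one half of Yau's conjecture. For real-analytic metrics both bounds hold: the weak one is due to Donnelly \& Fefferman \cite{df}, and for the strong one we refer to Jerison \& Lebeau \cite{jl} (see also \cite{don,lin}). For smooth metrics, the weak bound was recently proved when $d=2$ \cite{oai1} and disproved when $d=3$ \cite{oai2}, and hence, by taking products, for all $d\geq3$. This leaves one case: the strong bound on smooth surfaces.

\subsection{Our result.}
We show that the strong bound fails on smooth surfaces. The construction starts from an observation with no counterpart in one dimension. The function $\cos y$ has frequency $1$ and nodal length $1/\pi$ per unit area. The function $\cos(0.6x)\cos(0.6y)$ has frequency less than $0.85$, but nodal length $1.2/\pi$ per unit area.

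A sum of eigenfunctions can oscillate much faster than its top frequency inside a thin strip where it is very small. We call such a strip a valley. It turns out that the parallel nodal lines in a valley are very unstable: an exponentially small periodic change of the metric replaces a fixed proportion of them by a prescribed grid of slightly lower frequency. This multiplies the nodal length by a constant greater than $1$. We arrange that all lines, old and new, are again valleys on a much smaller scale, and iterate.

\subsection{Organization.}
The results are stated in \S2. \S3 sets up the induction over scales, \S4 proves the scattering lemma that drives it, and \S5 completes the proof.

\section{Main Results}
\subsection{The torus.}
The simplest instance is the two-dimensional Sturm-Liouville problem
$$-\Delta\phi_k=\lambda_k\,\rho\,\phi_k\qquad\mbox{on}~\mathbb T^2.$$

\begin{theorem}
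There are smooth weights $\rho$, arbitrarily close to $1$ in $C^\infty(\mathbb T^2)$, such that for a sequence $\lambda\to\infty$ some nonzero real $f=\sum_{\lambda_k\le\lambda}a_k\phi_k$ has nodal length at least $\sqrt\lambda\,(\log\lambda)^{1/500}$.
\end{theorem}

\subsection{The general case.}
The construction is local, and it only needs a narrow part of the spectrum. Theorem 1 is a special case of the following statement.

\begin{theorem}
Let $(S,g_0)$ be a smooth closed surface that is flat on some nonempty open set, and let $c=1/500$. Every $C^\infty$-neighborhood of $g_0$ contains a conformal metric $g$ with the following property. For a sequence $\lambda\to\infty$, there is a nonzero real linear combination $f$ of eigenfunctions of $-\Delta_g$ with eigenvalues in $[(1-(\log\lambda)^{-c})\lambda,\lambda]$ such that
$$\mathcal H^1(\{f=0\})\ge\sqrt\lambda\,(\log\lambda)^{c}.$$
\end{theorem}

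\begin{quote}\textbf{Remarks.}
\begin{enumerate}
\item The metric $g$ is the same for the whole sequence.
\item Isothermal coordinates show that every conformal class on every closed surface contains an admissible $g_0$.
\item By Weyl's law, these sums have the form $\sum_{k=m}^na_k\phi_k$ with $m/n\to1$.
\item We have not optimized $c$, and we do not know whether the strong bound can fail on a surface by a power of $\lambda$.
\end{enumerate}
\end{quote}

\subsection{Related results.}
On smooth manifolds, sums of eigenfunctions satisfy the same doubling estimates as single eigenfunctions \cite{jl}. Theorem 2 shows that this similarity does not extend to nodal length. The \textit{topology} of nodal sets of sums was already known to be uncontrolled on smooth surfaces: there can be infinitely many components, see Buhovsky, Logunov \& Sodin \cite{bls}, B\'erard, Charron \& Helffer \cite{bch} and Koirala \cite{koirala}. Those results do not concern length.

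Several of our tools are classical. Fast local oscillation of band-limited functions is known as superoscillation \cite{berry}. Bloch waves and their Bragg resonances are standard in the theory of periodic operators \cite{kuchment}. The use of exponentially small changes of coefficients in counterexamples goes back at least to Pli\'s \cite{plis}, and the localization in \S5 follows Cheeger, Gromov \& Taylor \cite{cgt}. We also use three inequalities for a polynomial $\Pi$ of degree at most $d$ (see \cite{be}):
\begin{itemize}
\item (Markov) $\max_{[-1,1]}|\Pi'|\le d^2\max_{[-1,1]}|\Pi|$;
\item (Bernstein) $\max|\Pi'|\le(d/s)\max|\Pi|$ on a complex disk of radius $s$;
\item (Remez) if $|\Pi|\le1$ on a subset of relative measure $\theta$ of an interval, then $|\Pi|\le(4/\theta)^d$ on that interval.
\end{itemize}

\section{Bloch Waves and Valleys}
From now on $n$ is a large integer, $C$ denotes absolute constants, and $o(\cdot)$ refers to $n\to\infty$, uniformly in all other parameters. We write $z=(x,y)$, and $k^2=k_1^2+k_2^2$ for $k\in\mathbb C^2$. The norm $\|\cdot\|$ is the $\ell^1$-norm of Fourier coefficients.

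\subsection{Bloch waves.}
A \textit{medium with spacing $a$} is a function $\rho=1+H$, where $H$ is a real trigonometric polynomial with frequencies in $a\Z^2$ that is invariant under the eight symmetries of the square and satisfies $\|H\|\le e^{-n}$. We look for solutions of $-\Delta\psi=E\rho\psi$ of the form
$$\psi(z,k)=\sum_{q\in a\Z^2}u_q(k)e^{i(k+q)\cdot z},\qquad u_0=1.$$
Put $d_q(k)=|q|^2+2k\cdot q$ and let $Hu$ denote the convolution $\widehat H*u$. The equation becomes
\begin{equation}\label{bloch}
d_qu_q=E\big[(Hu)_q-(Hu)_0u_q\big]\quad(q\ne0),\qquad E=\frac{k^2}{1+(Hu)_0}.
\end{equation}
Suppose that $d_q\neq0$ and $|k^2/d_q|\le K$ for all $q\ne0$, where $K\ge1$. If $K\|H\|$ is below an absolute constant, the contraction principle gives a unique solution with $\|u-\delta_0\|\le1$. This solution is holomorphic in $k$ and in $H$ (complex $H$ being allowed), and it inherits the symmetries of the equation.

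In particular, we may take $K=1$ when $|k_1|,|k_2|\le a/10$. Expanding $e^{-ik\cdot z}\psi(z,k)=\sum_\beta\psi_\beta(z)k^\beta$ there, we define an operator on functions of small exponential type:
\begin{equation}\label{T}
Tg=\sum_\beta\psi_\beta\,(-i\nabla)^\beta g,\qquad\mbox{so that}\qquad|Tg(z)|\le2\sum_\beta(10/a)^{|\beta|}|\partial^\beta g(z)|.
\end{equation}
It sends $e^{ik\cdot z}$ to $\psi(z,k)$ and real functions to real functions. It commutes with the symmetries of the square and with translations by $(2\pi/a)\Z^2$, and it is compatible with rescaling the medium.

\subsection{The induction.}
Let $b_0=(\log n)^4$ and $b_j=b_{j-1}^4$, and let $J$ be the last index with $b_J\le n^{1/10}$. Then $4^J\ge(\log n)^{0.9}$. Put
$$r=2\lfloor n/\log^2n\rfloor,\qquad m_0=2\lfloor nb_0/2\rfloor,\qquad m_j=2M_j(m_{j-1}+r),$$
where $M_j$ is the least integer for which $m_j\ge nb_j$. Thus $m_j=(1+o(1))nb_j$. Let $a_0=n^{-3}$ and $a_j=1/(5n^2m_{j-1})$, so that $n^{-4}\le a_j\le n^{-3}$. Finally, let $R_j$ be the least multiple of $12/a_j$ exceeding $\exp(b_j^2)$.

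\begin{proposition}
For $0\le j\le J$ there are a medium $\rho_j$ with spacing $a_j$ and operator $T_j$, and an even real polynomial $p_j$ of degree $m_j$, with the following properties.
\begin{enumerate}
\item[(a)] $\rho_0=1$ and $\rho_j(z)=\rho_{j-1}(R_{j-1}z)+h_j(z)$, where $\|h_j\|\le e^{-m_j/700}$ and the frequencies of $h_j$ have modulus at most $n^{35}$.
\item[(b)] $1\le|p_j(0)|\le4$, and all complex roots of $p_j$ have modulus in $[1,n^2]$.
\item[(c)] Let $x_0\in\mathbb R$ and let $A\not\equiv0$ be a real entire function with $|A^{(\nu)}(x_0)|\le R_j^{-\nu/2}|A(x_0)|$ for all $\nu$. If $f$ is real and continuous and
$$|f-T_j[A(x)p_j(y)]|\le|A(x_0)|\qquad\mbox{on}~(x_0,x_0+n^2)\times(-n^2,n^2),$$
then the nodal length of $f$ in this rectangle is at least $1.008^j\,m_jn^2$.
\end{enumerate}
\end{proposition}

For $j=0$, the operator $T_0$ is the identity and we take the Chebyshev polynomial $p_0(y)=4\cos(m_0\arccos(y/m_0))$. Since $A=(1+o(1))A(x_0)$ on the rectangle, $f$ has a root in each of $m_0$ disjoint horizontal strips on every vertical segment. This gives (c).

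We now assume the Proposition for $j-1$. We drop the index $j$ and write $m',a',R'$ for $m_{j-1},a_{j-1},R_{j-1}$. The parameters were chosen so that
\begin{equation}\label{par}
r\log n=o(n),\quad m'\log n=o(r\log R'),\quad m\log n=o(r\log R),\quad m'\log R'\log n=o(m).
\end{equation}
Let $\rho'=1+H'$ be the \textit{rescaled} medium $\rho_{j-1}(R'z)$, and let $u',E',\psi',T'$ be the associated objects. Its spacing $a'R'$ is a multiple of $12$ and exceeds every fixed power of $n$. Let $P(t)$ be the monic multiple of $p_{j-1}(R't)$. Its roots have modulus between $1/R'$ and $n^2/R'$.

\subsection{Valleys.}
A real entire function $V$ has a \textit{valley of strength $c\ne0$} at a point $y_0\in(2\pi/a'R')\Z$ if $V(y_0+t)=c(P(t)+\Theta(t))$, where
\begin{equation}\label{valley}
|\Theta^{(\nu)}(t)|\le (R')^{-m'-r/2}(R'/n^5)^\nu\qquad\mbox{for}~|t|\le n^2/R',~\nu\ge0.
\end{equation}
A point $x$ is \textit{$\varphi$-good} for a real entire function $\Phi$ if $|\Phi(x)|\ge\varphi>0$ and $|\Phi^{(\nu)}(x)|\le (R')^{\nu/2}|\Phi(x)|$ for all $\nu$.

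\begin{lemma}
Let $V$ have a valley of strength $c$ at $y_0$, and suppose that the $\varphi$-good points for $\Phi$ in a compact interval $I$ have measure $\sigma$. If $f$ is real and continuous and
$$|f-T'[\Phi(x)V(y)]|\le\varphi|c|(R')^{-2m'}\qquad\mbox{on}~I\times\{|y-y_0|<n^2/R'\},$$
then $f$ has nodal length at least $1.008^{j-1}m'(\sigma-1)$ there. The same holds with $x$ and $y$ interchanged.
\end{lemma}

\begin{proof}
Choosing from left to right, we find disjoint open subintervals of $I$ of length $n^2/R'$ whose left endpoints are good and whose total length is at least $\sigma-1$. Consider one of them, with left endpoint $x_1$. By \eqref{T}, the term $\Theta$ contributes at most $C|c\,\Phi(x_1)|(R')^{-m'-r/2}$ to $T'[\Phi V]$ over it. After translating by $y_0$ and rescaling by $R'$, the function $c\,\Phi P$ becomes $A\,p_{j-1}$, where $A$ is as in (c) and $|A(R'x_1)|\ge|c\,\Phi(x_1)|(R')^{-m'}/4$. So (c) applies, and we add the contributions.
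\end{proof}

Next we construct the functions that form the grid. Put $\mu=m'+r$ and $\ell=5\pi m'/3$. For $|\kappa|\le1/4$, let $X_\kappa$ be the trigonometric polynomial with the $\mu+1$ frequencies $2\pi\nu/\ell$, $|\nu|\le\mu/2$, for which
$$\Theta_\kappa(t):=e^{i\kappa t}X_\kappa(t)-P(t)=O(t^{\mu+1}).$$
These frequencies lie in $a\Z\cap[-0.61,0.61]$. The dependence on $\kappa$ will compensate for the slow variation of $A$.

\begin{lemma}
The coefficients $\widehat X_\kappa(\xi)$ are holomorphic in $\kappa$, real for real $\kappa$, and bounded by $n^{Cm'}$, and $\widehat X_{-\kappa}(-\xi)=\widehat X_\kappa(\xi)$. The function $\Theta_\kappa$ satisfies \eqref{valley} with an additional factor $o(1)$. In particular, $X_0$ is real and even and has a valley of strength $1$ at every multiple of $\ell$.
\end{lemma}

\begin{proof}
The coefficients solve a Vandermonde system with nodes $6\nu/(5m')$. Lagrange's formula gives the bound, and uniqueness gives the symmetries. Since $\deg P<\mu$, all derivatives of $\Theta_\kappa$ of order at least $\mu$ are bounded by $n^{Cm'}$ for $|t|\le1$. Taylor's theorem gives $|\Theta_\kappa^{(\nu)}(t)|\le n^{Cm'}(n^5/R')^{\mu-\nu}$ for $|t|\le n^2/R'$ and all $\nu$. By \eqref{par}, this suffices.
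\end{proof}

Lemmas 1 and 2 only involve level $j-1$, so they are also available when $j=J+1$. We now construct $p=p_j$. Its valleys will be at the points $y_l=(l-1/2)\pi m'$, $-M<l\le M$. Put $W=\pi m'M=(\pi/2+o(1))m$ and
$$U(y)=\frac1\pi\int_{-W}^W\log\Big|1-\frac yt\Big|\,dt.$$
On the real line $U$ is even and increasing in $|y|$, and for $|s|<1$ we have
$$U(sW)=\frac W\pi\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].$$
We fix $w=W/20$ and $\Lambda=e^{U(w)}$, so that $e^{m/1000}\le\Lambda\le e^{0.001W}$.

\begin{lemma}
There is an even real polynomial $p$ of degree $m$ that satisfies (b) and has a valley of strength $\pm e^{U(y_l)+o(m)}$ at each $y_l$. It satisfies
\begin{equation}\label{pbound}
\sum_\nu n^{-3\nu}|p^{(\nu)}(y)|\le e^{U(y)+o(m)}\qquad\mbox{for}~-W\le y\le W.
\end{equation}
Moreover, consider the odd function $\gamma(\zeta)=-\sum_\nu(-i)^\nu p^{(\nu)}(0)\zeta^{-\nu-1}$. If $s$ is real, $|s|\ge a/2$ and $|\zeta-s|\le n^{-22}$, then
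\begin{equation}\label{gamma}
\gamma(\zeta)=(1+o(1))\gamma(s),\qquad|\gamma(s)|\le n^{Cm},\qquad\mbox{and}\quad|\gamma(s)|\ge e^{0.004W}~\mbox{if}~|s|\le0.9.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(y)=\prod_l(y-y_l)^rP(y-y_l)$, and let $F_l$ be this product without its $l$-th factor. The quotient $F_l(y_l)/F_l(y_l+t)$ is $1+o(1)$ for complex $|t|\le n^{-2}$. Let $Q_l$ be its Taylor polynomial of degree $r-1$; the $\nu$-th coefficient is at most $2n^{2\nu}$ in modulus. Define
$$p(y)=c_*F(y)\Big(1+\sum_l\frac{n^{-3r}Q_l(y-y_l)}{(y-y_l)^r}\Big),$$
with $c_*$ chosen so that $p(0)=1$. This is an even real polynomial of degree $m$. The $l$-th summand is at most $(4/n)^r$ in modulus when $|y-y_l|\ge1/2$. By Rouch\'e's theorem, $p$ has exactly $\mu$ roots within distance $1/2$ of each $y_l$, which gives (b).

With $c_l=c_*n^{-3r}F_l(y_l)$, the choice of $Q_l$ gives
$$p(y_l+t)=c_lP(t)\big(1+O(n^{3r}|t|^r)\big)\qquad\mbox{for}~|t|\le n^{-3}.$$
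By \eqref{par}, the polynomial $p(y_l+t)/c_l-P(t)$ is bounded by $(R')^{-m'-r/2}$ on the disk $|t|\le n^7/R'$. Bernstein's inequality then gives \eqref{valley}.

The roots of $p$ have density $\mu/(\pi m')=(1+o(1))/\pi$ along $[-W,W]$. Comparing sums of logarithms with integrals costs $O(\mu\log n)=o(m)$. Hence $\log|c_l|=U(y_l)+o(m)$, and $\log|p(y)|\le U(y)+o(m)$ for real $|y|\le W+1$. Markov's inequality on $[y-1,y+1]$ yields \eqref{pbound}. The same comparison shows that
$$\log|p(iw)|+o(m)=\frac1\pi\int_0^W\log\Big(1+\frac{w^2}{t^2}\Big)dt\ge w-\frac{w^2}{\pi W}\ge0.9w+0.0042W.$$

Finally, $p(it)=\prod(1+t^2/\omega^2)$, where $\omega$ runs over the roots in the right half-plane. These are real or come in conjugate pairs, and $\operatorname{Re}\omega^{-2}>0$. Thus $p(it)$ has nonnegative coefficients, and all coefficients of $\gamma$ have the same sign. The first two claims in \eqref{gamma} follow term by term, using $|p^{(\nu)}(0)|\le m^\nu$. For the last one, write $-\gamma(s)=\int_0^\infty e^{-st}p(it)\,dt$ for $s>0$ and keep only the interval $[w,w+1]$.
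\end{proof}

\section{A Scattering Lemma}
A weak periodic perturbation scatters $p(y)$ into plane waves, and a wave of frequency $s$ appears with the factor $\gamma(s)$. By \eqref{gamma}, this factor is exponentially larger than $\Lambda$ when $s\le0.9$. An exponentially small perturbation can therefore produce the grid. The difficulty is that unwanted waves, created by multiple scattering, may be amplified far more strongly. We cancel them by prescribing all scattered waves at once.

\begin{lemma}
There is $h=h_j$ as in (a) such that $\rho=\rho'+h$ is a medium with spacing $a$ whose operator $T$ satisfies
$$\Big|T\big[e^{i\kappa x}p(y)\big]-T'\big[e^{i\kappa x}\big(p(y)+\Lambda X_\kappa(x)X_0(y)\big)\big]\Big|\le|e^{i\kappa x}|\,e^{-m/800}\big(\Lambda+e^{U(y)}\big)$$
for all complex $|\kappa|\le2R^{-1/2}$, all real $x$ and all $-W\le y\le W$.
\end{lemma}

\begin{proof}
For now, let $h$ be any real trigonometric polynomial with frequencies in $a\Z^2$, invariant under the symmetries of the square, with $\|h\|\le e^{-m/700}$. Then $\rho'+h$ is a medium, because $\sum_je^{-m_j/700}\le e^{-n}$. We write $k=(\kappa,\zeta)$ and allow $|\kappa|\le n^{-32}$ until the last paragraph of the proof.

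\smallskip
\textit{Step 1. The resonances.} For $q_2\ne0$ put $s_q=-|q|^2/(2q_2)$. Then
$$d_q=2q_2(\zeta-s_q)+2\kappa q_1\qquad\mbox{and}\qquad|s_q|\ge|q|/2.$$
If $|s_q|\le3n^4$, then $s_q/a$ is rational with denominator at most $12n^8$. Distinct such values of $s_q$ therefore differ by at least $n^{-21}$. Choose $\Omega\in[n^4,2n^4]$ at distance at least $2n^{-22}$ from all of them. Let $\Q=\{q:q_2\ne0,\ |s_q|<\Omega\}$, and let $D_s$ be the open disk of radius $n^{-22}$ about $s$.

If $|\zeta|\le\Omega$ and $q\ne0$, then $|d_q|\ge n^{-26}$ unless $q\in\Q$ and $\zeta\in D_{s_q}$. This is clear if $q_2=0$ or $|q|>6n^4$, and otherwise it follows from the formula above. So \eqref{bloch} can be solved, with $K=n^{35}$, on
$$\mathcal D=\{|\zeta|\le\Omega\}\setminus\bigcup_{q\in\Q}D_{s_q},$$
and $v=u-u'$ satisfies $\|v\|\le n^C\|h\|$ there. The vector $u'$ is supported on $a'R'\Z^2$ and is holomorphic on the whole disk $|\zeta|\le\Omega$. For $q\in\Q$ we define the scattering amplitude
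$$\alpha_q(\kappa)=\frac1{2\pi i}\int_{\partial D_{s_q}}v_q(\kappa,\zeta)\,d\zeta.$$
It is holomorphic and real for real $\kappa$, and
\begin{equation}\label{sym}
\alpha_{(q_1,-q_2)}(\kappa)=-\alpha_q(\kappa),\qquad\alpha_{(-q_1,q_2)}(-\kappa)=\alpha_q(\kappa).
\end{equation}

\smallskip
\textit{Step 2. The amplitudes control the singularities.} Fix one of the disks $D_s$ and let $\Q_s=\{q\in\Q:s_q=s\}$. Linearizing \eqref{bloch} in $u$ at $(u',H')$, we write it as
$$\mathcal L(\zeta)v=\mathcal N(\zeta,v).$$
Here $\mathcal N$ is holomorphic for $\zeta\in\overline{D_s}$, and it has Lipschitz constant at most $n^C\|h\|$ in $v$ on the ball of radius $3\sup_{\mathcal D}\|v\|$. The operator $\mathcal L$ differs from $\operatorname{diag}(d_q)$ by $O(n^Ce^{-n})$, so $\|\mathcal L^{-1}\|\le n^C$ on $\partial D_s$. It does not mix the cosets of $a'R'\Z^2$. On each nonzero coset it is the matrix of $-\Delta-E'(k)\rho'$ acting on the waves $e^{i(k+q)\cdot z}$.

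A coset contains at most one element of $\Q_s$. If it contains none, its block is invertible on all of $\overline{D_s}$. If it contains $q\in\Q_s$, the same is true after deleting row and column $q$, and the Schur complement is $d_q+O(n^Ce^{-n})$. By Rouch\'e's theorem, this has exactly one zero $\zeta_q(\kappa)$ in $D_s$, and $|\zeta_q-s|\le n^{-23}$. The inverse of the block has a simple pole there, and the range of the residue is spanned by a kernel vector $e_q$ with $q$-th entry $1$ and $\|e_q-\delta_q\|=o(1)$. By uniqueness in \eqref{bloch}, $e_q$ is the coefficient vector of the Bloch wave
$$\psi'\big(z,(\kappa+q_1,\eta_q)\big),\qquad\mbox{where}~\eta_q=q_2+\zeta_q.$$
The functions $\zeta_q(\kappa)$ do not depend on $h$. They are holomorphic, real for real $\kappa$, and have the symmetries \eqref{sym}.

Let $\mathfrak d$ be the uniform distance, on $\partial D_s$, from $v$ to the $\ell^1$-valued functions that are holomorphic in $D_s$ and continuous on its closure. Replacing $v$ inside $\mathcal N$ by a nearly best approximant, we find that on $\partial D_s$
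$$v=\mathcal L^{-1}\mathcal N(\zeta,v)=(\mbox{holomorphic})+\sum_{q\in\Q_s}\frac{c_qe_q}{\zeta-\zeta_q}+O(n^C\|h\|\mathfrak d)$$
for some numbers $c_q$. Integrating the $q$-th entry shows that $c_q=\alpha_q+O(n^C\|h\|\mathfrak d)$. It follows that $\mathfrak d\le n^C\sum_{\Q_s}|\alpha_q|+n^C\|h\|\mathfrak d$, and the last term can be absorbed. Thus, for every $G$ holomorphic on $\overline{D_s}$,
\begin{equation}\label{res}
\frac1{2\pi i}\int_{\partial D_s}G\,v\,d\zeta=\sum_{q\in\Q_s}\alpha_qG(\zeta_q)e_q+O\Big(n^C\|h\|\sup_{D_s}|G|\sum_{q\in\Q_s}|\alpha_q|\Big).
\end{equation}
What matters is that the error only involves the amplitudes belonging to this one disk.

\smallskip
\textit{Step 3. The scattered field.} By definition,
$$(T-T')[e^{i\kappa x}p]=e^{i\kappa x}\sum_qe^{iq\cdot z}\,v_q(\kappa,-i\partial_y)p,$$
where $v$ is expanded in its Taylor series at $\zeta=0$. For $\zeta_0$ near $0$, Cauchy's formula on $\mathcal D$ reads
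$$v(\kappa,\zeta_0)=\frac1{2\pi i}\int_{|\zeta|=\Omega}\frac{v(\kappa,\zeta)}{\zeta-\zeta_0}\,d\zeta+\sum_s\frac1{2\pi i}\int_{\partial D_s}\frac{v(\kappa,\zeta)}{\zeta_0-\zeta}\,d\zeta.$$
The first term has Taylor coefficients of norm at most $n^C\|h\|\Omega^{-\nu}$, and we estimate its contribution by \eqref{pbound}. For the other terms we use the polynomial solution of a first-order equation:
$$(-i\partial_y-\zeta)^{-1}p=\gamma(\zeta)e^{i\zeta y}+i\int_0^ye^{i\zeta(y-t)}p(t)\,dt.$$
For $\zeta\in\overline{D_s}$ and $|y|\le W$, the exponentials are bounded by $2$ and the integral by $e^{U(y)+o(m)}$. Applying \eqref{res} with $G=\gamma(\zeta)e^{i\zeta y}$ gives
\begin{equation}\label{field}
\begin{split}
e^{-i\kappa x}(T-T')[e^{i\kappa x}p]={}&\sum_{q\in\Q}\alpha_q\gamma(\zeta_q)\,e^{-i\kappa x}\psi'\big(z,(\kappa+q_1,\eta_q)\big)\\
&+O\Big(\|h\|e^{U(y)+o(m)}+n^C\|h\|\sum_{q\in\Q}|\alpha_q\gamma(s_q)|\Big).
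\end{split}
\end{equation}

\smallskip
\textit{Step 4. The amplitudes we want.} The available vertical frequencies $\eta_q$ are not those of $X_0$, so we interpolate. Write $X_0(y)=\sum_{\eta\ge0}\beta_\eta(e^{i\eta y}+e^{-i\eta y})$ and let $L=\lfloor m/\log n\rfloor$. For each frequency $\xi$ of $X_\kappa$ and each $\eta$, select the $L$ lattice points $q=(\xi,q_2)$ with the smallest values of $q_2>\eta+\sqrt{\xi^2+\eta^2}$. They satisfy $|s_q|\le\sqrt{\xi^2+\eta^2}+La<0.9$.

We have $\eta_q=(q_2^2-\xi^2)/(2q_2)+O(n^{-23})$, and the main term has derivative in $[1/2,1]$ with respect to $q_2$. The selected nodes therefore satisfy $|\eta_q-\eta|\le2La$ and $|\eta_q-\eta_{\tilde q}|\ge|q-\tilde q|/3$. Let $\theta_{q,\eta}(\kappa)$ be the Lagrange weights for evaluation at $\eta$ from these nodes, and put $\theta_{q,\eta}=0$ for points that were not selected. Then $|\theta_{q,\eta}|\le C^L=e^{o(m)}$. Define
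$$\alpha_q^*(\kappa)=\frac{\Lambda\,\widehat X_\kappa(q_1)}{\gamma(\zeta_q)}\sum_\eta\beta_\eta\theta_{q,\eta}(\kappa)\quad\mbox{for}~q_2>0,\qquad\alpha^*_{(q_1,-q_2)}=-\alpha_q^*.$$
These functions are holomorphic, real for real $\kappa$, and satisfy \eqref{sym}. By Lemma 2 and \eqref{gamma},
\begin{equation}\label{size}
|\alpha_q^*\gamma(s_q)|\le\Lambda e^{o(m)}\qquad\mbox{and}\qquad|\alpha_q^*|\le e^{-0.003W+o(m)}\le\varepsilon:=e^{-m/250}.
\end{equation}
For $|y|\le W$, the functions $t\mapsto e^{-i\kappa x}\psi'(z,(\kappa+\xi,\pm t))$ are holomorphic and bounded by $C$ on $|t-\eta|\le1/W$. By Hermite's remainder formula, their interpolation error at $\eta$ is at most $C(4LaW)^L\le e^{-m/2}$. Since $\gamma$ is odd, we obtain
\begin{equation}\label{target}
\sum_{q\in\Q}\alpha_q^*\gamma(\zeta_q)\psi'\big(z,(\kappa+q_1,\eta_q)\big)=\Lambda T'\big[e^{i\kappa x}X_\kappa(x)X_0(y)\big]+O\big(|e^{i\kappa x}|\Lambda e^{-m/3}\big).
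\end{equation}

\smallskip
\textit{Step 5. The choice of $h$.} We will arrange that $\alpha_q-\alpha_q^*=O(\kappa^r)$ for all $q\in\Q$. This imposes $r$ conditions for each $q$, so the single Fourier coefficient $\widehat h(q)$ would not be enough. Instead we reach $q$ in many different ways as a sum of two large frequencies.

Let $\Q^*=\{q\in a\Z^2:0<|q|\le4n^4\}$, which contains $\Q$. To each orbit of the symmetry group in $\Q^*$ we assign $2r$ real unknowns $t_\nu$ and $2r$ integers $N_\nu$. Each $N_\nu$ is $n^{10}$ times a prime in $(n^{10},n^{20})$, and no prime is used twice. This is possible because at most $n^{18}$ primes are needed. With $\tau=\varepsilon^{2/5}$ and $q^\perp=(q_2,-q_1)$, put
$$h(z)=\sum_{q\in\Q^*}\sum_{\nu=1}^{2r}\Big(\tau e^{iN_\nu q^\perp\cdot z}+t_\nu e^{i(q+N_\nu q^\perp)\cdot z}+t_\nu e^{i(q-N_\nu q^\perp)\cdot z}\Big),$$
where $t_\nu$ and $N_\nu$ belong to the orbit of $q$. If $|t|:=\max|t_\nu|\le\tau$, then $h$ is real, has the symmetries of the square, and satisfies the bounds in (a).

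The points $N_\nu q^\perp$ are distinct, because the primes exceed the entries of $q/a$. They are nonzero and lie in $n^{10}a\Z^2$, a lattice of spacing at least $n^6$. Every frequency of $h$ is within $4n^4$ of one of them. Consequently, no frequency of $h$ lies in $\Q$, and two frequencies can add up to an element of $\Q$ only if the corresponding points are opposite.

Now expand $u_q$, for $q\in\Q$, in powers of $h$ and $H'$. The series converges on a ball of radius $n^{-36}$. By translation invariance, it only contains products of Fourier coefficients whose frequencies add up to $q$. In a term with at most two factors from $h$, the frequencies from $H'$ must add up to zero, since $a'R'$ is so large. The only such terms are therefore of type $\tau t$ or $t^2$. Cauchy's estimates give
\begin{equation}\label{lin}
\alpha_q=\alpha_q^{\rm lin}+O\big(n^C(e^{-n}\tau|t|+|t|^2+\tau^3)\big),
\end{equation}
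where $\alpha_q^{\rm lin}$ is the contribution of type $\tau t$ when $H'=0$.

We can compute this contribution. When $H'=0$, the quadratic part of $u_q$ is
$$\frac{(k^2)^2}{d_q}\sum_{\tilde q\ne0}\frac{\widehat h(q-\tilde q)\widehat h(\tilde q)}{d_{\tilde q}},$$
and the terms of type $\tau t$ come from $\tilde q=\pm N_\nu q^\perp$ and $\tilde q=q\pm N_\nu q^\perp$. At the pole $d_q=0$ we have $k=(-q+\sigma q^\perp)/2$, where $\sigma=(2\kappa+q_1)/q_2$. There $k^2=|q|^2(1+\sigma^2)/4$, and $d_{\tilde q}=|q|^2(N_\nu^2\pm N_\nu\sigma)$ for both kinds of $\tilde q$. Taking the residue in $\zeta$ gives
$$\alpha_q^{\rm lin}(\kappa)=\frac{\tau|q|^2(1+\sigma^2)^2}{8q_2}\sum_{\nu=1}^{2r}\frac{t_\nu}{N_\nu^2-\sigma^2}.$$

By \eqref{sym}, it suffices to consider $q_1\ge0$ and $q_2>0$. An orbit contains at most two such points. If it contains two, the corresponding values of $\sigma^2$ at $\kappa=0$ are $(q_1/q_2)^2$ and $(q_2/q_1)^2$, and these differ by at least $n^{-C}$. The last sum equals $\Pi(\sigma^2)/\prod_\nu(N_\nu^2-\sigma^2)$, where $\Pi$ is an arbitrary real polynomial of degree less than $2r$. By Hermite interpolation, we can prescribe its first $r$ Taylor coefficients in the variable $\sigma^2$ at both values. If $q_1>0$, then $\sigma^2$ is a local coordinate at $\kappa=0$. If $q_1=0$, then $\sigma^2=4\kappa^2/q_2^2$, and both $\alpha_q$ and $\alpha_q^*$ are even in $\kappa$.

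Thus the linear map that sends $t$ to the Taylor polynomials of degree $r-1$ of the $\alpha_q^{\rm lin}$ is onto the space of real families satisfying \eqref{sym}. It has a right inverse $\mathcal R$ of norm at most $n^{Cr}/\tau$. Indeed, the change of variable, the interpolation and the partial fraction expansion all have degree $O(r)$, and the nonzero numbers and differences they involve lie between $n^{-C}$ and $n^C$.

Consider the continuous map
$$t\longmapsto\mathcal R\Big(\mbox{Taylor polynomials of}~\alpha_q^*-(\alpha_q-\alpha_q^{\rm lin})\Big)$$
on the cube $|t|\le\varepsilon^{3/5}e^{n/2}$. On this cube the error in \eqref{lin} is at most $\varepsilon$. By \eqref{size} and Cauchy's estimates on $|\kappa|\le n^{-32}$, the image has norm at most $n^{Cr}\varepsilon^{3/5}=e^{o(n)}\varepsilon^{3/5}$. Brouwer's theorem gives a fixed point, and at this point $\alpha_q-\alpha_q^*=O(\kappa^r)$.

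\smallskip
Finally, let $|\kappa|\le2R^{-1/2}$. Schwarz's lemma gives $|\alpha_q-\alpha_q^*|\le R^{-r/3}$. By \eqref{par} and \eqref{gamma}, replacing $\alpha_q$ by $\alpha_q^*$ in \eqref{field} costs $O(e^{-m})$. The claim now follows from \eqref{size}, \eqref{target} and $\|h\|\le e^{-m/700}$.
\end{proof}

\section{Proof of Theorem 2}
We first check that almost all points on the edges of the grid are good.

\begin{lemma}
Let $I$ be an interval of length $\ell$. Let $\Phi$ be a real entire function with $|\Phi^{(\nu)}|\le n^{Cm'}$ on $I$ for all $\nu$, and with $|\Phi|\ge(R')^{-m'}/4$ at an endpoint. Then all points of $I$ outside a set of measure $o(\ell)$ are $e^{-o(m)}$-good for $\Phi$.
\end{lemma}

\begin{proof}
Let $d=\lceil m'\log R'\rceil$, and let $\Pi$ be the Taylor polynomial of degree $d-1$ at that endpoint. Since $\log R'\ge(\log n)^8$, we have on $I$, for all $\nu$,
$$|\Phi^{(\nu)}-\Pi^{(\nu)}|\le d^\nu n^{Cm'}\ell^d/d!\le d^\nu(\log n)^{-3d}.$$
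By the Remez inequality, $|\Pi|\ge(\log n)^{-2d}$ outside a set of measure $\ell/\log n$. We also remove the points within distance $1/d$ of a root of $\Pi$, which have measure at most $2$. At the remaining points $|\Pi^{(\nu)}|\le d^{2\nu}|\Pi|$. Hence $|\Phi|\ge|\Pi|/2\ge e^{-o(m)}$ by \eqref{par}, and $|\Phi^{(\nu)}|\le4d^{2\nu}|\Phi|\le(R')^{\nu/2}|\Phi|$ for $\nu\ge1$.
\end{proof}

\begin{proof}[Proof of the Proposition]
We take $p$ from Lemma 3 and $\rho$ from Lemma 4. It remains to prove (c), and we may assume $A(x_0)=1$. Taylor's formula represents $A$ as
$$A(x)=\int_{|\kappa|=2R^{-1/2}}e^{i\kappa(x-x_0)}\,d\omega(\kappa),\qquad d\omega=\sum_\nu\frac{(-i)^\nu A^{(\nu)}(x_0)}{\kappa^{\nu+1}}\,\frac{d\kappa}{2\pi i},$$
where $\omega$ has total variation at most $2$. Put $Z(x)=\int e^{i\kappa(x-x_0)}X_\kappa(x)\,d\omega(\kappa)$. By Lemma 2, $Z$ is real and all its derivatives are bounded by $n^{Cm'}$ on $[x_0,x_0+n^2]$. If $x_1$ is a multiple of $\ell$ in this interval, then
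$$Z(x_1+t)=A(x_1)P(t)+\int e^{i\kappa(x_1-x_0)}\Theta_\kappa(t)\,d\omega(\kappa).$$
So $Z$ has a valley of strength $A(x_1)=1+o(1)$ at $x_1$. Integrating the estimate of Lemma 4, we get
$$f=T'[A(x)p(y)]+\Lambda T'[Z(x)X_0(y)]+O\big(e^{-m/1000}(\Lambda+e^{U(y)})\big)$$
on $(x_0,x_0+n^2)\times[-W,W]$. By \eqref{T} and \eqref{pbound}, the first term is at most $e^{U(y)+o(m)}$ and the second at most $\Lambda e^{o(m)}$ in modulus. Both $U(1.01w)-U(w)$ and $U(w)-U(0.99w)$ exceed a fixed positive multiple of $m$, whereas $(R')^{2m'}=e^{o(m)}$. We count nodal length in two regions.

\textit{The outer region $1.01w\le|y|\le W$.} Here everything except the first term is exponentially smaller than $e^{U(y)}$. Every point of $[x_0,x_0+n^2]$ is $1/2$-good for $A$, so Lemma 1 applies at each $y_l$. These valleys are $\pi m'$ apart, and they contribute at least
$$(1-o(1))\,1.008^{j-1}n^2\cdot\frac2\pi(W-1.01w).$$

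\textit{The inner region $|y|\le0.99w$.} Here everything except the second term is exponentially smaller than $\Lambda$. Consider the edges of the square grid $\ell\Z^2$ that lie in this region. We shorten each by $1$ at both ends, so that their $n^2/R'$-neighborhoods are disjoint. Lemma 5 applies to $Z$ along the horizontal edges and to $X_0$ along the vertical ones. By Lemma 1, each edge contributes $(1-o(1))1.008^{j-1}m'\ell$. There are $(2-o(1))\,1.98wn^2/\ell^2$ edges, and $m'/\ell=0.6/\pi$. The total is at least
$$(1-o(1))\,1.008^{j-1}n^2\cdot\frac2\pi\cdot1.188\,w.$$

Since $W-1.01w+1.188w=1.0089W$ and $2W/\pi=(1-o(1))m$, the two contributions add up to at least $1.008^jmn^2$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We first build an example in the plane. Use the notation of \S3 with $j=J+1$, and put
$$K=1.008^{J/2},\qquad\mbox{so that}\qquad(\log n)^{0.0022}\le K\le\log n.$$
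The function $f_*=T'[\cos(Kx)X_0(y)]$ is a finite sum $\sum_kc_k\psi'(z,k)$ over points $k=(\pm K,\eta)$ with $|\eta|\le0.61$, and $\sum|c_k|\le e^{n^2}$. Each summand solves $-\Delta\psi'=E'\rho'\psi'$ with $\sqrt{E'}\in[K-1,K+1]$. Two thirds of all points are $1/2$-good for $\cos(Kx)$, and $(R')^{2m'}=e^{o(n^2)}$. Lemmas 1 and 2 therefore show that a real continuous function within $e^{-n^2}$ of $f_*$ on an axis-parallel square of side $s\ge n^3$ has nodal length at least $K^2s^2/10$ there.

Now rescale, and put $\rho_n^*(z)=\rho'(n^6z)$ and $f_n^*(z)=f_*(n^6z)$. By (a), we have $\|\rho_n^*-1\|\le e^{-n}$, and the frequencies of $\rho_n^*$ are at most $n^{41}R_0\cdots R_J\le\exp(n^{1/4})$. Hence $\rho_n^*\to1$ in $C^\infty$.

In the flat part of $S$, choose disjoint Euclidean disks of radii $6\delta_1,6\delta_2,\dots$. In the $l$-th disk, multiply $g_0$ by $1+\chi_l(\rho^*_{n_l}-1)$, where $\chi_l$ is a smooth cutoff supported in that disk and equal to $1$ on the concentric disk of radius $5\delta_l$. If the $n_l$ grow fast enough, this defines a smooth metric $g$ in the given neighborhood of $g_0$. The constants below are uniform for metrics near $g_0$, so we may also assume that each $n_l$ is as large as needed in terms of $\delta_l$.

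Fix $l$ and write $n=n_l$, $\delta=\delta_l$. It remains to approximate $f_n^*$ by a sum of eigenfunctions of $g$. Take an even real Gevrey function $G_0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, whose Fourier transform is $O(e^{-\sqrt{|t|}})$. Put
$$G(s)=G_0(n^{-6}s-K)+G_0(n^{-6}s+K)=\int_{\mathbb R}\Gamma(t)\cos(ts)\,dt,\qquad|\Gamma(t)|\le Cn^6e^{-n^3\sqrt{|t|}}.$$
Let $\chi$ be a smooth cutoff supported in the disk of radius $5\delta$ and equal to $1$ on the disk of radius $4\delta$. Define
$$f=G(\sqrt{-\Delta_g})(\chi f_n^*)=\int_{\mathbb R}\Gamma(t)\cos(t\sqrt{-\Delta_g})(\chi f_n^*)\,dt.$$
This is a real sum of eigenfunctions with eigenvalues between $n^{12}(K-2)^2$ and $\lambda:=n^{12}(K+2)^2$.

By finite propagation speed, for $|z|\le\delta$ and $|t|\le\delta$,
$$\cos(t\sqrt{-\Delta_g})(\chi f_n^*)(z)=\sum_kc_k\cos\big(tn^6\sqrt{E'(k)}\big)\psi'(n^6z,k).$$
Integrating the right-hand side against $\Gamma$ over all of $\mathbb R$ gives exactly $f_n^*(z)$. Both sides are $O(e^{2n^2})$ for all $t$. For the left-hand side, this follows from $\|\phi\|_{L^\infty}\lesssim\|(1-\Delta_g)\phi\|_{L^2}$ and interior estimates for the $\psi'$. The decay of $\Gamma$ for $|t|>\delta$ now gives
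$$|f-f_n^*|\le\tfrac12e^{-n^2}\qquad\mbox{for}~|z|\le\delta.$$

The planar estimate with $s=n^6\delta$ applies. It also applies to $f+e^{-n^2}/2$, which therefore has roots, and so $f\not\equiv0$. Since $g$ is nearly Euclidean in the disk, we conclude that
$$\mathcal H^1(\{f=0\})\ge\frac{\delta^2K^2n^6}{20}\ge\frac{\delta^2K}{40}\sqrt\lambda\ge\sqrt\lambda\,(\log\lambda)^{1/500}$$
once $n$ is large in terms of $\delta$. Finally, $(K-2)^2/(K+2)^2\ge1-8/K\ge1-(\log\lambda)^{-1/500}$, so the eigenvalues lie in the stated interval.
\end{proof}

\end{document}
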